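\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\smin}{s_{\min}}
\newcommand{\High}{\textsc{High}}
\newcommand{\Low}{\textsc{Low}}
\newcommand{\algbox}[1]{\noindent\fbox{\begin{minipage}{6.3in}#1\end{minipage}}}

\title{Faster Approximate and Exact Min-Degree Elimination Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum degree heuristic orders a sparse matrix for Gaussian elimination by repeatedly pivoting a vertex of least degree. Fahrbach, Miller, Peng, Sawlani, Wang and Xu showed that a $(1+\epsilon)$-approximate greedy ordering of a graph with $n$ vertices and $m$ edges can be found in $O(m\epsilon^{-2}\log^5 n)$ time. We give three faster algorithms:
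(1) an approximate one that runs in $O(m\epsilon^{-2}\log^2 n)$ time on every graph;
(2) an approximate one that runs in $\Ot(m\epsilon^{-1}+n\epsilon^{-15})$ time, which is linear in $1/\epsilon$ on sufficiently dense graphs; and
(3) a deterministic exact one that runs in $O(n^{2.53})$ time, where the previous bound was $O(nm)$.

The first algorithm gives every vertex a sketch whose randomness affects only the moment at which that vertex is pivoted, so it needs no decorrelation step. The other two use the fact that a low-degree neighbor of a recent pivot has few neighbors outside the clique made by that pivot.
\end{abstract}

\section{Introduction}

Eliminating a variable from a symmetric linear system turns its neighbors in the non-zero graph into a clique. The new edges are called fill, and they govern the cost of a direct solver. The minimum degree heuristic tries to limit fill by always eliminating a vertex of smallest current degree, and its variants are standard in sparse linear algebra~\cite{GL89,ADD96}.

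The fill can be quadratic in the input size, so a fast ordering algorithm cannot write it down. Fahrbach et al.~\cite{FMP17,FMP18} estimated degrees with sketches and computed a $(1+\epsilon)$-approximate greedy min-degree ordering in $O(m\epsilon^{-2}\log^5n)$ time. Cummings, Fahrbach and Fatehpuria~\cite{CFF21} later computed an exact ordering in $O(nm)$ time. To our knowledge these are the best previous bounds. Our main result improves the first for all $m$, $n$ and $\epsilon$.

\begin{theorem}\label{thm:main}
Given a graph with $n$ vertices and $m$ edges, a $(1+\epsilon)$-approximate greedy min-degree ordering can be computed with high probability in $O(m\epsilon^{-2}\log^2n)$ time.
\end{theorem}

This is less than the $O(m\epsilon^{-2}\log^3 n)$ that the sketches of~\cite{FMP17} need to follow a pivot sequence fixed in advance. With fast matrix multiplication we also obtain polynomial improvements on denser graphs.

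\begin{theorem}\label{thm:dense}
A $(1+\epsilon)$-approximate greedy min-degree ordering can be computed with high probability in $\Ot(m\epsilon^{-1}+n\epsilon^{-15})$ time.
\end{theorem}

\begin{theorem}\label{thm:exact}
An exact min-degree ordering can be computed deterministically in $O(n^{2.53})$ time.
\end{theorem}

The natural goal is $\Ot(m/\epsilon)$ time on all graphs, which would interpolate between nearly-linear time and the exact $O(nm)$ bound. We reach it only when $m\ge n\epsilon^{-14}$, and we have not optimized this exponent. For sparse graphs we show that, under the Orthogonal Vectors conjecture, the exponent of $1/\epsilon$ cannot be below $1$. We also show that any exponent below $2$ would beat random sampling for approximately counting orthogonal vectors. The correct exponent for sparse graphs remains open.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the ideas. The hardness results are in Section~\ref{sec:hard}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sketch}, Theorem~\ref{thm:dense} in Sections~\ref{sec:decor} and~\ref{sec:test}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Section~\ref{sec:cliques} proves the amortized bounds used by both approximate algorithms.

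\section{Preliminaries}\label{sec:prelim}

We use a RAM with $O(\log n)$-bit words, and $\Ot$ hides powers of $\log n$. Isolated vertices can be pivoted first, so we assume the input has none. In particular $n\le 2m$.

\subsection{Fill and Cliques}

\emph{Pivoting} a vertex makes its neighbors pairwise adjacent and then removes it. For a remaining vertex $v$, let $N[v]$ be its current closed neighborhood. Its \emph{size} $s(v)=|N[v]|$ is one more than its fill degree. We write $\smin$ for the current minimum size and $d(v)$ for the degree of $v$ in the input. A pivot lowers any size by at most one.

We use the standard representation of fill by a family of \emph{cliques}~\cite{GL89}. Initially each edge is a clique. A pivot on $u$ destroys the cliques that contain $u$ and creates their \emph{successor}, which is their union minus $u$. Empty cliques are discarded. At all times $N[v]$ is the union of the cliques containing $v$, and there are at most $d(v)$ of these.

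Let $\kappa(v)$ be $d(v)$ plus the total size of the cliques containing $v$, leaving out a largest one. The \emph{gap} $g(C)$ of a clique $C$ is the largest value of $\max\{0,\smin-|C|\}$ during its existence.

\begin{lemma}\label{lem:cliques}
For every pivot sequence the following hold.
\begin{enumerate}
\item The sum of $\kappa(u)$ over the pivots $u$, each taken just before its pivot, is $O(m\log n)$.
\item The cliques can be maintained in $O(m\log^2n)$ total time. Testing membership and finding the current successor of a destroyed clique take $O(\log n)$ time. Computing $s(v)$ takes $O(\kappa(v)\log n)$ time.
\item The sum of $\min\{|C|,g(C)\}$ over all cliques is $O(m\log n)$.
\end{enumerate}
\end{lemma}

\subsection{Exact and Approximate Orderings}

An ordering is a \emph{$(1+\epsilon)$-approximate greedy min-degree ordering} if each pivot has fill degree at most $1+\epsilon$ times the current minimum. It is \emph{exact} if this holds with $\epsilon=0$. The case $\epsilon=1/n$ is already exact, so we assume $1/n\le\epsilon\le1$.

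It suffices that each pivot $u$ satisfies $s(u)\le(1+\epsilon/2)\smin$. If $\smin\ge2$, this gives $s(u)-1\le(1+\epsilon)(\smin-1)$. If $\smin=1$, it forces $s(u)=1$.

\subsection{Randomized and Algebraic Tools}

With high probability (w.h.p.) means with probability $1-n^{-a}$ for any desired constant $a$. The letter $c$ denotes a sufficiently large constant depending on $a$. We use the inequalities of Chernoff, Hoeffding, Azuma and McDiarmid.

Coppersmith multiplies a $J\times J^{0.172}$ matrix by a $J^{0.172}\times J$ matrix in $O(J^2\log^2J)$ arithmetic operations~\cite{Cop82,Wil14}. Differentiating $\operatorname{tr}(XYZ)$ with respect to a thin factor~\cite{BS83} gives the same bound for multiplying a $J\times J$ matrix by a $J\times J^{0.172}$ matrix. An $n\times n^{0.5286}$ matrix can be multiplied by an $n^{0.5286}\times n$ matrix in $O(n^{2.058})$ operations~\cite{LU18}. Boolean products are computed modulo a prime larger than the inner dimension.

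\subsection{Related Works}

\subsubsection*{Ordering Algorithms}
From Fahrbach et al.~\cite{FMP17,FMP18} we take the problem and, for Theorem~\ref{thm:dense}, their dynamic version of Cohen's minimum-key sketch~\cite{Coh97}. That theorem also follows their plan of making the pivot sequence independent of the sketch and charging each evaluation to a likely pivot. Counting the neighbors of a vertex outside a recent clique is a basic device of AMD~\cite{ADD96}. Avoiding redundant edge insertions by means of set differences appears in~\cite{CFF21}.

\subsubsection*{Sketches Under Adaptive Inputs}
Estimating cardinalities from the bit patterns of hash values goes back to Flajolet and Martin~\cite{FM85}. Cardinality sketches with shared randomness can be defeated by adaptive queries~\cite{AC24}. Cherapanamjeri and Nelson~\cite{CN20} estimate distances robustly by sampling from a public collection of sketches that is good for all inputs. We use the same division of randomness, but our samples persist and are updated dynamically. Fixing the input until a sketch first influences it is the idea behind sketch switching~\cite{BJWY20}. The pivot distribution in Section~\ref{sec:decor} is an exponential mechanism~\cite{MT07}.

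\subsubsection*{Lower Bounds}
The hardness results for exact orderings in~\cite{FMP17,CFF21} are stated under the strong exponential time hypothesis, which has recently been reported false~\cite{Ope26}. Both reductions go through Orthogonal Vectors, and we assume that conjecture directly. Our gadget is a variant of the fillers of~\cite{CFF21} that tolerates approximation.

\section{Overview}\label{sec:overview}

\subsection{Private Sketches}
Suppose each vertex estimates its own size with its own randomness, and we always pivot the vertex with the least estimate. Until $v$ is chosen, the execution is the same as one in which $v$ is ignored. That execution does not depend on the randomness of $v$, so the estimate of $v$ is accurate for as long as it matters.

The difficulty is cost, since a clique cannot store a separate sketch for each member. Instead it stores hash tables of public \emph{labels}, which are accurate for all vertex sets at once. Each member watches $O(\epsilon^{-2}\log n)$ private positions, its \emph{probes}. A change of one member disturbs about one watcher per table, and there are $O(m\log n)$ such changes in total.

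\subsection{Recent and Stale Cliques}
Suppose $v$ lies in a clique $C$ of size $(1-O(\epsilon))\smin$. Since $|C|$ is known, we only need to estimate the fraction of $N[v]$ outside $C$. This fraction is $O(\epsilon)$ in the cases that matter, so $\Ot(1/\epsilon)$ samples suffice.

We therefore need $\Ot(\epsilon^{-2})$ samples only when all cliques of $v$ are noticeably smaller than $\smin$. By Lemma~\ref{lem:cliques}(3), such cliques have total size $\Ot(m/\epsilon)$. Those containing one low-degree vertex all lie in its neighborhood, so a single dense matrix product can distribute their samples. The exact algorithm uses the same closeness between a low-degree vertex and a recent clique.

\section{Hardness of Approximate Orderings}\label{sec:hard}

Let $A$ and $B$ be lists of $q$ vectors in $\{0,1\}^r$, where $q\ge4$ is a power of two. For $a\in A$, let $z(a)$ be the number of vectors in $B$ orthogonal to $a$.

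\begin{theorem}\label{thm:hard}
In $O(q(r+\log q))$ time one can build a graph with $O(q+r)$ vertices, among them $A$, with the following property. In every $(1+\epsilon)$-approximate greedy ordering with $\epsilon\le1/2$, the first pivot $v$ from $A$ satisfies $z(v)\ge\max_a z(a)-5\epsilon q$.
\end{theorem}

\begin{proof}
The \emph{main} vertices are $A\cup B\cup P\cup P'$, where $|P|=3q$ and $|P'|=12q$. All other vertices are \emph{helpers}, and are adjacent only to main vertices. A helper thus keeps its degree until a main vertex is pivoted. For each coordinate, add a helper adjacent to the vectors that have a one there.

For each of $U=A\cup P$ and $U=B\cup P\cup P'$, add the following \emph{filler}. Divide $U$ into dyadic blocks, and make each block of size $8$ a clique. For $j=8,16,\dots,|U|/2$, split every block of size $2j$ into eight equal parts. For each pair of parts, add a helper adjacent to both parts. This helper has degree $j/2$. The filler has $O(q)$ helpers and $O(q\log q)$ edges.

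Suppose no main vertex has been pivoted, and the smallest remaining helper of the filler of $U$ has degree $j/2$. Then every block of size $j$ is a clique. Each vertex of $U$ has degree at least $j-1>\frac32\cdot\frac j2$, and cannot be chosen. So when the first main vertex $v$ is pivoted, each set $U$ containing $v$ has lost all its filler's helpers and is a clique.

At that moment some vertex has degree at most $5q$: any remaining helper, or else any vertex of $A$. As $16q-1>\frac32\cdot5q$, we have $v\in A$. Then $v$ has degree at least $4q-1>\frac32\cdot 2q$, so all coordinate helpers are gone. Hence every $a\in A$ has degree exactly $5q-1-z(a)$, and the claim follows.
\end{proof}

Random sampling finds such a vector in $\Ot(qr\epsilon^{-2})$ time. For $r=\log^2q$ we know of no way to lower the exponent of $1/\epsilon$ in this bound. The Orthogonal Vectors conjecture implies that, in this dimension, no randomized algorithm detects an orthogonal pair in $q^{2-\Omega(1)}$ time.

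\begin{corollary}
Under this conjecture, for fixed $\gamma,\theta\in(0,1]$, no algorithm computes $(1+\epsilon)$-approximate greedy orderings for $\epsilon=\Theta(n^{-\gamma})$ in $\Ot(m\epsilon^{-1+\theta})$ time.
\end{corollary}

\begin{proof}
Let $j\le q$ be a power of two with $j=\Theta(q^\gamma)$, and let $\epsilon=1/(6j)$. Split $B$ into $q/j$ groups of size $j$. For each group, repeat each of its vectors $q/j$ times and apply Theorem~\ref{thm:hard}. All values $z(a)$ are multiples of $q/j>5\epsilon q$, so we obtain an exact maximizer, which we check directly. The total time is $\Ot((q/j)\cdot qj^{1-\theta})=\Ot(q^{2-\gamma\theta})$.
\end{proof}

These graphs have $m=\Ot(n)$, so the corollary does not show that Theorem~\ref{thm:dense} is optimal on dense graphs.

\section{Computing Degrees with Private Sketches}\label{sec:sketch}

This section proves Theorem~\ref{thm:main}. Set
\[
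\eta=\epsilon/400,\qquad k=\lceil c\eta^{-2}\ln n\rceil,\qquad L=\lceil\log_2n\rceil+2 .
\]
Each vertex $v$ has $k$ \emph{labels} $h_1(v),\dots,h_k(v)$ and $k$ \emph{probes} $y_1(v),\dots,y_k(v)$. All are independent uniform strings of $L$ bits. Labels never change. Probes are occasionally redrawn from a random stream used only by $v$.

\subsection{Labels Are Accurate for All Sets}

For a vertex set $S$ and $0\le\ell\le L$, let $H_{i,\ell}(S)$ be the set of $\ell$-bit prefixes of the labels $h_i(w)$ with $w\in S$. Define
\[
p_\ell(S)=\frac1{k2^\ell}\sum_{i=1}^k|H_{i,\ell}(S)|,\qquad f_\ell(s)=1-(1-2^{-\ell})^s .
\]
The value $p_\ell(S)$ is nondecreasing in $S$, nonincreasing in $\ell$, and at most $|S|/2^\ell$.

\begin{lemma}\label{lem:labels}
W.h.p., $|p_\ell(S)-f_\ell(|S|)|\le\eta$ for all $\ell$ and all nonempty $S$ with $|S|\le2^\ell$.
\end{lemma}

\begin{proof}
Fix $\ell$ and a set $S$ of size $s$. The sum $\sum_i|H_{i,\ell}(S)|$ has mean $k2^\ell f_\ell(s)$. It depends on $ks$ independent labels, each of which changes it by at most one. By McDiarmid's inequality, it deviates by more than $\eta ks\le\eta k2^\ell$ with probability at most $2e^{-2\eta^2ks}\le2n^{-2cs}$. Take a union bound over $\ell$, $s$, and the at most $n^s$ sets of size $s$.
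\end{proof}

\subsection{The Algorithm}

\paragraph{Tables.}
Each clique $C$ has a table with a \emph{level} $\lambda=\lambda(C)$. For each $i\le k$ and each $\lambda$-bit string $x$, the table has two linked lists. One holds the members whose $i$-th label begins with $x$. The other holds the members whose $i$-th probe begins with $x$. When a table is built for $s_0$ members, $2^\lambda$ is the largest power of two not exceeding $\max\{1,s_0/2\}$.

At a pivot $u$ we empty the tables of all cliques containing $u$ except a largest one. From that table we delete $u$, and then we insert the missing members of the successor. If the resulting size would be outside $[s_0/2,2s_0]$, we instead empty this table too and build a new one. Thus a table never has more than $8\cdot2^\lambda$ members, and $2^{\lambda(C)}\le|C|$ between pivots. All choices here follow a fixed deterministic rule.

\begin{lemma}\label{lem:ops}
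Members are inserted into or deleted from tables $O(m\log n)$ times in total.
\end{lemma}

\begin{proof}
Apart from rebuilding, a pivot $u$ causes $O(\kappa(u))$ operations, so Lemma~\ref{lem:cliques}(1) applies. Rebuilding at a size $s'\notin[s_0/2,2s_0]$ takes at most $2s_0+s'\le5|s'-s_0|$ operations. We charge these to the members gained or lost since the table was built.
\end{proof}

\paragraph{Collisions.}
A \emph{collision} of $v$ is a tuple $(w,C,i,\ell)$ such that $v$ and $w$ are in the table of $C$, $\lambda(C)\le\ell\le L$, and $y_i(v)$ and $h_i(w)$ agree in their first $\ell$ bits. We allow $w=v$. Vertex $v$ counts its collisions for each pair $(i,\ell)$. It also maintains $Z_\ell(v)$, the number of indices $i$ whose count at $\ell$ is positive.

Inserting or deleting a member takes $O(k)$ time plus $O(1)$ time per collision created or destroyed. Indeed, we scan the lists opposite its $k$ labels and $k$ probes, and every entry scanned gives a collision. We charge $v$ one \emph{unit} whenever one of its collisions is created or destroyed.

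Between pivots, every clique containing $v$ has $2^{\lambda(C)}\le s(v)$. Therefore
\begin{equation}\label{eq:Z}
Z_\ell(v)=\#\{i:\text{the $\ell$-bit prefix of }y_i(v)\text{ is in }H_{i,\ell}(N[v])\}
\quad\text{for all }\ell\ge\lfloor\log_2s(v)\rfloor .
\end{equation}

\paragraph{Epochs.}
The pivots may be correlated with the labels, so an unlucky probe could collide very often. To control this we divide the life of $v$ into \emph{epochs}. An epoch starts between pivots: $v$ draws new probes, inserts them into its tables, and finds its collisions.

As soon as $v$ has been charged more than $64k\,d(v)$ units in an epoch, the epoch ends and $v$ is \emph{suspended}. This means that it removes its probes from all tables and zeroes the counters it touched. Its labels stay in the tables. Each epoch costs $O(k\,d(v))$ time.

\paragraph{Keys.}
To \emph{publish}, $v$ copies its values $Z_\ell(v)$ to $\bar Z_\ell(v)$, with $\bar Z_{L+1}(v)=0$. It finds the least $\ell(v)$ such that $\bar Z_\ell(v)\le k/2$ for all $\ell\ge\ell(v)$. It then sets its key in a global heap to $(\ell(v),\bar Z_{\ell(v)}(v),v)$, ordered lexicographically. This takes $O(\log n)=O(\eta k)$ time. The full algorithm is in Figure~\ref{fig:private}.

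\begin{figure}[H]
\algbox{
$\textsc{PrivateMinDegree}(G,\epsilon)$

Draw the labels and build the tables, with all vertices suspended. While vertices remain:
\begin{enumerate}
\item Each suspended remaining vertex starts a new epoch, repeating this until it is no longer suspended.
\item Each remaining vertex that has started an epoch, or has been charged at least $\eta k$ units, since it last published now publishes.
\item Remove the vertex $u$ of least key from the heap, and suspend it permanently.
\item Pivot $u$ and update the tables.
\end{enumerate}}
\caption{The algorithm of Theorem~\ref{thm:main}. The vertices needed in Steps 1 and 2 are put on lists as they become due.}
\label{fig:private}
\end{figure}

\subsection{Analysis}

The \emph{$v$-avoiding run} uses the same random bits as the real run, but ignores $v$ in Step 3 until $v$ is the only vertex left.

\begin{lemma}\label{lem:avoid}
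The real run agrees with the $v$-avoiding run until it selects $v$. The pivot sequence of the $v$-avoiding run does not depend on the stream of $v$.
\end{lemma}

\begin{proof}
If the least key does not belong to $v$, then ignoring $v$ does not change the selection. This proves the first claim.

For the second, the insertions and deletions of members are determined by the earlier pivots. The collisions of a vertex $w$ are determined by these operations, the labels and its own probes. Whether its epoch ends during a pivot, and whether it publishes afterward, depend only on its total charge and not on the order of the lists. So the key of $w$ is a function of the earlier pivots, the labels and the stream of $w$. Induction on the steps completes the proof.
\end{proof}

Whenever a triple $(v,w,C)$ with both $v$ and $w$ in the table of $C$ appears or disappears, we say that $v$ receives \emph{mass} $2^{-\lambda(C)}$. Let $M(v)$ be the mass that $v$ receives during the pivots before its own. One insertion or deletion affects at most $16\cdot2^\lambda$ triples. Hence Lemma~\ref{lem:ops} gives $\sum_vM(v)=O(m\log n)$.

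\begin{lemma}\label{lem:epochs}
W.h.p., every vertex $v$ has $O(\log n+M(v)/d(v))$ epochs.
\end{lemma}

\begin{proof}
Consider the $v$-avoiding run, and fix the labels and all other streams. By Lemma~\ref{lem:avoid}, this fixes all triples and their timing. With fresh probes, a triple yields at most $k\sum_{\ell\ge\lambda}2^{-\ell}\le2k\cdot2^{-\lambda}$ collisions in expectation. The triples of $v$ present at the start of an epoch have total mass at most $8d(v)$.

Call an epoch \emph{short} if it exhausts its budget, and the pivots from its start up to and including the one in which it ends give $v$ mass at most $8d(v)$. An epoch that ends in Step 1 is short.

Condition on the earlier epochs. Consider the start of the epoch together with the longest following sequence of pivots of mass at most $8d(v)$. The expected charge for these is at most $2k\cdot16d(v)$. By Markov's inequality, the epoch is short with probability at most $1/2$. By Azuma's inequality, w.h.p.\ for every $j\ge c\ln n$, at most $3j/4$ of the first $j$ epochs are short.

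Suppose the real run completes $j$ epochs of $v$ before selecting $v$. These are also the first $j$ epochs of the avoiding run. Those that are not short span disjoint sets of pivots, so there are at most $M(v)/(8d(v))$ of them. Hence $j\le\max\{c\ln n,\,M(v)/(2d(v))\}$.
\end{proof}

\begin{lemma}\label{lem:accurate}
W.h.p., at every selection, every remaining vertex $v$ satisfies
\[
|\bar Z_\ell(v)/k-p_\ell(N[v])|\le2\eta\qquad\text{for }\lfloor\log_2s(v)\rfloor\le\ell\le L .
\]
\end{lemma}

\begin{proof}
Fix the labels and the other streams in the $v$-avoiding run. This fixes $N[v]$ at every step. For a fixed step, level and position in the stream of $v$, the right side of~\eqref{eq:Z} is a sum of $k$ independent indicators with total mean $kp_\ell(N[v])$. By Hoeffding's inequality it is w.h.p.\ within $\eta k$ of this mean.

By Lemma~\ref{lem:epochs} only polynomially many probe vectors are used, so we can take a union bound over them and over all steps, levels and vertices. Lemma~\ref{lem:avoid} transfers the bound to the real run. Finally, Step 2 ensures $|\bar Z_\ell(v)-Z_\ell(v)|<\eta k$.
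\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the conclusions of Lemmas~\ref{lem:labels}, \ref{lem:epochs} and~\ref{lem:accurate}. We first show that the selected vertex $u$ satisfies
\begin{equation}\label{eq:level}
s(u)<2^{\ell(u)}<8s(u),\qquad \ell(u)\le L .
\end{equation}
For $\ell=\lfloor\log_2s(u)\rfloor$, apply Lemma~\ref{lem:labels} to a subset of $N[u]$ of size $2^\ell$. This gives $\bar Z_\ell(u)/k\ge1-1/e-3\eta>1/2$. For $2^\ell\ge4s(u)$, which includes $\ell=L$, we have $\bar Z_\ell(u)/k\le1/4+2\eta<1/2$. Together these prove~\eqref{eq:level}.

Let $\ell=\ell(u)$, and let $v$ be a remaining vertex with $s(v)<s(u)$. The key of $v$ is larger than that of $u$, so some $\ell'\ge\ell$ has $\bar Z_{\ell'}(v)\ge\bar Z_\ell(u)$. Indeed, take $\ell'=\ell$ if $\ell(v)=\ell$, and $\ell'=\ell(v)-1$ otherwise. Then
\[
p_\ell(N[v])\ge p_{\ell'}(N[v])\ge p_\ell(N[u])-4\eta .
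\]
Lemma~\ref{lem:labels} and~\eqref{eq:level} now give
\[
6\eta\ge f_\ell(s(u))-f_\ell(s(v))=\sum_{j=s(v)}^{s(u)-1}2^{-\ell}(1-2^{-\ell})^j\ge\frac{s(u)-s(v)}{8e\,s(u)} .
\]
So $s(u)-s(v)\le(\epsilon/3)s(u)$, and hence $s(u)\le(1+\epsilon/2)s(v)$.

For the running time, initializing the counters takes $O(nkL)$, and maintaining the cliques takes $O(m\log^2n)$. Apart from collisions, the tables take $O(km\log n)$ by Lemma~\ref{lem:ops}. Collisions, suspensions and publications take
\[
\sum_vO(k\,d(v))\cdot O\!\left(\log n+\frac{M(v)}{d(v)}\right)=O(km\log n).
\]
The total is $O(m\epsilon^{-2}\log^2n)$.
\end{proof}

\section{Decorrelation by Rejection Sampling}\label{sec:decor}

Matrix multiplication requires many vertices to share one sample, so Theorem~\ref{thm:dense} needs a different defense against adaptivity. In this section and the next, assume $\epsilon\le1/100$ and set
\[
\beta=\lceil c\epsilon^{-1}\ln n\rceil,\qquad\sigma=1/\beta .
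\]
We will ensure $s(u)\le(1+\epsilon)\smin$ for each pivot, which suffices after rescaling $\epsilon$. We treat random reals and probabilities as exact. Floating point numbers of $O(\log n)$ bits change the outcome with only polynomially small probability.

A \emph{test} is a pair $(v,b)$ with $b=e^{j\sigma}\le s(v)$ for an integer $j\ge-1$. It is \emph{proper} if $b\le(1+\epsilon)\smin$. The answer \High{} is \emph{valid} if $s(v)\ge e^{2\sigma}b$, and the answer \Low{} is valid if $s(v)\le e^{4\sigma}b$. Section~\ref{sec:test} proves the following.

\begin{theorem}\label{thm:test}
There is a data structure, initialized with a random seed, that processes pivots and answers tests. Suppose the pivot sequence is independent of the seed; the tests may be chosen adaptively. Then w.h.p.\ all answers are valid. If there are at most $Q\le n^{O(1)}$ tests and all are proper, the expected total time is $\Ot(m\epsilon^{-1}+(n+Q)\epsilon^{-14})$.
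\end{theorem}

The algorithm in Figure~\ref{fig:reject} keeps a lower bound $b(v)$ on each size. It uses these bounds to draw each pivot with probability proportional to $s(v)^{-\beta}$.

\begin{figure}[H]
\algbox{
$\textsc{RejectionMinDegree}(G,\epsilon)$

Set $b(v)\gets e^{-\sigma}$ for all $v$. While vertices remain:
\begin{enumerate}
\item Start a \emph{trial} by drawing a remaining vertex $v$ with probability proportional to $b(v)^{-\beta}$.
\item Test $(v,b(v))$. If the answer is \High{}, set $b(v)\gets e^\sigma b(v)$; then repeat Step 2 with probability $1/e$, and otherwise go to Step 1.
\item The answer was \Low{}. Compute $s(v)$ exactly. With probability $1-(b(v)/s(v))^\beta$, go to Step 1.
\item Pivot $v$, creating a clique $C$. If $C\neq\emptyset$, then with probability $\min\{1,c\beta\ln n/|C|\}$ \emph{notify} all $w\in C$ by setting
\[
b(w)\gets\max\bigl\{e^{-\sigma},\ e^{-\sigma(1+\lceil\beta/|C|\rceil)}\,b(w)\bigr\}.
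\]
\end{enumerate}}
\caption{The algorithm of Theorem~\ref{thm:dense}.}
\label{fig:reject}
\end{figure}

Let $R$ consist of the seed and $n$ uniform random numbers, drawn in advance, that decide the notifications. For the analysis, define the \emph{ideal run} to be the same algorithm with two corrections. It replaces any invalid answer by a valid one. After each pivot, it resets any $b(w)>s(w)$ to $e^{-\sigma}$.

\begin{lemma}\label{lem:ideal}
In the ideal run, conditioned on $R$ and the past, each pivot equals $v$ with probability proportional to $s(v)^{-\beta}$. In particular, the pivot sequence is independent of $R$. W.h.p.\ no correction is made, so the ideal run is the real run.
\end{lemma}

\begin{proof}
A trial about to test $(v,b)$ pivots $v$ with probability $(b/s(v))^\beta$. After \Low{} this is immediate. After \High{} it follows by downward induction on $b$, since $e^{-1}(e^\sigma b/s(v))^\beta=(b/s(v))^\beta$. Thus a trial pivots $v$ with probability $s(v)^{-\beta}/\sum_wb(w)^{-\beta}$, where the bounds are taken at its start. This proves the first two claims. By Theorem~\ref{thm:test}, w.h.p.\ no answer is corrected.

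A pivot that creates $C$ changes only the sizes of members of $C$. It lowers each by at most one and leaves each at least $|C|$. So it lowers $\ln s(w)$ by at most $1/|C|$.

Fix the pivot sequence, a vertex $w$ and an interval of steps. Suppose the cliques $C\ni w$ created in this interval have $\sum1/|C|>\sigma$. Then the probability that none of them notifies is at most $n^{-c}$. So w.h.p.\ no $\ln s(w)$ drops by more than $\sigma$ over an interval without a notification of $w$.

We have $b(w)\le e^{-\sigma}s(w)$ at the start and just after a valid \High{} for $w$. The same holds just after a notification, provided $b(w)\le s(w)$ held before that pivot. By induction $b(w)\le s(w)$ at all times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemma~\ref{lem:ideal}, a pivot has size above $(1+\epsilon)\smin$ with probability at most $n(1+\epsilon)^{-\beta}$. So the ordering is correct w.h.p. We bound the time of the ideal run up to its first correction.

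Each \High{} raises $\sum_v\ln b(v)$ by $\sigma$, and each term stays in $[-\sigma,\ln n]$. A notification lowers the sum by at most $2\sigma|C|+1$, which is $O(\log n)$ per pivot in expectation. So the expected number of \High{} answers is $O(n\beta\log n)$. The notifications take $\Ot(n\beta)$ expected time.

Each \Low{} leads to a pivot with probability at least $e^{-4}$. Hence there are $O(n)$ such answers in expectation. For the same reason, the expected cost of Step 3 is $O(\log n)$ times the expected sum of $\kappa(u)$ over the pivots. This is $O(m\log^2n)$ by Lemma~\ref{lem:cliques}.

Since $\sum_wb(w)^{-\beta}\ge\smin^{-\beta}$, a trial reaches a given test $(v,b)$ with probability at most $(\smin/b)^\beta$. So a trial makes an improper test with probability at most $n(1+\epsilon)^{-\beta}$.

Thus with probability at least $3/4$ there are at most $Q=\Ot(n/\epsilon)$ tests, all proper. By Theorem~\ref{thm:test} and Markov's inequality, the algorithm finishes in $\Ot(m\epsilon^{-1}+n\epsilon^{-15})$ time with probability at least $1/2$. Restart it up to $O(\log n)$ times whenever it exceeds this limit.
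\end{proof}

\section{Testing the Fill Degree of a Single Vertex}\label{sec:test}

This section proves Theorem~\ref{thm:test}. Set
\[
k_1=\lceil c\epsilon\beta^2\ln n\rceil=\Ot(\epsilon^{-1}),\qquad
k_2=\lceil c\beta^2\ln n\rceil=\Ot(\epsilon^{-2}),\qquad
J=(5k_2)^6=\Ot(\epsilon^{-12}).
\]
The seed has two parts.

\paragraph{Coarse samples.}
In each of $k_1$ independent copies, every vertex has an exponential key of rate one. The \emph{minimizer} of $v$ in a copy is the vertex of $N[v]$ with least key. It is uniform in $N[v]$, and its key exceeds $1/b$ with probability $e^{-s(v)/b}$.

As in~\cite{FMP17}, each clique keeps a heap of its members' keys, and each vertex keeps a heap of the minima of its cliques. At a pivot we reuse the heap of a largest clique. By Lemma~\ref{lem:cliques}(1) this makes $O(m\log n)$ insertions and deletions. Each one changes the minimum of the reused clique $C$ with probability $O(1/|C|)$, and then costs $O(|C|\log n)$. So all copies together take $\Ot(m/\epsilon)$ expected time.

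\paragraph{Fine samples.}
A \emph{scale} is a power of two $D$ with $1\le D\le2n$. The set $S_D$ contains each vertex independently with probability $p=\min\{1,k_2/D\}$. Each vertex $v$ stores a set $K_D(v)$ whose remaining vertices all lie in $N[v]\cap S_D$. It is filled by two operations.
\begin{itemize}
\item To \emph{pull} a clique $C\ni v$, add $C\cap S_D$ to $K_D(v)$.
\item To \emph{broadcast} a clique $C$, add $C\cap S_D$ to $K_D(w)$ for every $w\in C$.
\end{itemize}

A clique may be marked \emph{closed} for $(v,D)$, in which case its sample has been added to $K_D(v)$. Every other clique containing $v$ is an entry, or the current successor of an entry, of the \emph{open list} of $(v,D)$. This list starts as the edges at $v$. When a clique is destroyed, it is appended to the open list of each pair for which it was closed.

\begin{figure}[H]
\algbox{
$\textsc{Test}(v,b)$

Let $D$ be the least scale with $D\ge b$.
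\begin{enumerate}
\item If fewer than $e^{-3}k_1$ minimizers of $v$ have key above $1/b$, return \High{}.
\item Remove entries from the open list of $(v,D)$ one at a time, each time finding the corresponding current clique $C$. If $C$ is closed for $(v,D)$, discard it. Otherwise, if $|C|\ge(1-3\epsilon)b$, call $C$ the \emph{anchor}, put it back, and go to Step 3. Otherwise close $C$ for $(v,D)$.
\item Consider the cliques just closed that have never been broadcast at scale $D$. If $D\ge J$, toss one fresh coin, and with probability $p$ broadcast all of them that have size at least $\epsilon D$. Pull those that are still not broadcast.
\item If there is an anchor $C$, let $\hat x$ be the fraction of the minimizers of $v$ outside $C$. Return \High{} if $\hat x\ge1-|C|/(e^{3\sigma}b)$, and \Low{} otherwise.
\item If there is no anchor, delete the pivoted vertices from $K_D(v)$. Return \High{} if $|K_D(v)|\ge e^{3\sigma}pb$, and \Low{} otherwise.
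\end{enumerate}}
\caption{Answering a test.}
\label{fig:test}
\end{figure}

\begin{lemma}\label{lem:valid}
W.h.p.\ every answer in Figure~\ref{fig:test} is valid, and every test that passes Step 1 has $s(v)\le4D$ and $|N[v]\cap S_D|\le5k_2$.
\end{lemma}

\begin{proof}
Fix the pivot sequence. By Chernoff bounds, the following hold w.h.p.\ at all steps, for all $v$, $b$, $D$ and cliques $C\ni v$.
\begin{enumerate}
\item[(a)] The fraction of minimizers of $v$ with key above $1/b$ is within $0.01$ of $e^{-s(v)/b}$.
\item[(b)] Let $x=1-|C|/s(v)$. If $x\le7\epsilon$, then $|\hat x-x|\le\sigma/4$. If $x>7\epsilon$, then $\hat x\ge6\epsilon$.
\item[(c)] If $s(v)\ge D/2$, then $|N[v]\cap S_D|$ is within a factor $e^\sigma$ of $p\,s(v)$.
\end{enumerate}
These statements cover all possible tests, so it does not matter how the tests are chosen.

By (a), a \High{} in Step 1 implies $s(v)>2b$, and passing Step 1 implies $s(v)<4b\le4D$. Since $s(v)\ge b>D/2$, (c) applies and gives $|N[v]\cap S_D|\le5k_2$.

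For Step 4, put $x_j=1-|C|/(e^{j\sigma}b)$, so that $s(v)\ge e^{j\sigma}b$ exactly when $x\ge x_j$. As $|C|\ge(1-3\epsilon)b$, we have $x_3\le6\epsilon$, and both $x_3-x_2$ and $x_4-x_3$ are at least $\sigma/2$. If $x\le7\epsilon$, then (b) shows that \High{} implies $x\ge x_2$ and \Low{} implies $x\le x_4$. If $x>7\epsilon$, the answer is \High{}, and it is valid.

In Step 5 every clique containing $v$ is closed, so $K_D(v)=N[v]\cap S_D$. The answer is valid by (c).
\end{proof}

\begin{lemma}\label{lem:closed}
Fix a scale $D$, and consider the cliques ever closed at this scale by proper tests. Their total size is $O(\epsilon^{-1}m\log n)$. Those smaller than $D/4$ have total size $O(m\log n)$.
\end{lemma}

\begin{proof}
When $C$ is closed, $\smin\ge(1-\epsilon)b$ and $|C|<(1-3\epsilon)b$. Hence $g(C)\ge2\epsilon b\ge\epsilon|C|$. If moreover $|C|<D/4<b/2$, then $g(C)\ge|C|/2$. Apply Lemma~\ref{lem:cliques}(3).
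\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Validity is Lemma~\ref{lem:valid}. W.h.p.\ every clique also satisfies $|C\cap S_D|=\Ot(1+p|C|)$. Each operation takes polynomial time in the worst case, so the failure of these events adds negligibly to the expected time.

Steps 1, 4 and 5 take $\Ot(k_1+k_2)$ time per test, once deletions from $K_D(v)$ are charged to insertions. There are $O(\log n)$ scales, so it remains to bound Steps 2 and 3 at one scale $D$.

A clique $C$ is closed at most $|C|$ times, and we compute $C\cap S_D$ once, at its first closing. Each closing later adds at most one entry to an open list. By Lemma~\ref{lem:closed}, this bookkeeping and Step 2 take $\Ot(m/\epsilon+Q)$ time.

The two bounds of Lemma~\ref{lem:closed} also give
\begin{equation}\label{eq:D}
\sum_{C\text{ closed},\ |C|\ge\epsilon D}D=\Ot(m/\epsilon),
\end{equation}
because $D\le4|C|$ for cliques of size at least $D/4$, and $D\le|C|/\epsilon$ for the others.

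\emph{Broadcasts.} Suppose a test on $v$ broadcasts $t$ cliques. They all lie in $N[v]$, which has at most $4D$ vertices and at most $5k_2$ sampled vertices. The required additions are therefore the Boolean product of a $4D\times t$ vertex--clique matrix and a $t\times5k_2$ clique--sample matrix. Cut the first matrix into $J\times J$ blocks. Since $5k_2\le J^{0.172}$ and $D\ge J$, the product and the insertions take $\Ot(Dt+DJ)$ time.

Each clique is broadcast at most once, so the terms $Dt$ sum to $\Ot(m/\epsilon)$ by~\eqref{eq:D}. The term $DJ$ is incurred with probability at most $p$. It contributes $\Ot(k_2J)=\Ot(\epsilon^{-14})$ per test in expectation.

\emph{Pulls.} A pull of $C$ costs $\Ot(1+p|C|)$, and $C$ is pulled at most $|C|$ times. There are three cases.
\begin{itemize}
\item If $|C|<\epsilon D$, a pull costs $\Ot(\epsilon k_2)=\Ot(1/\epsilon)$. These cliques have total size $\Ot(m)$, so they cost $\Ot(m/\epsilon)$.
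\item If $|C|\ge\epsilon D$ and $D\ge J$, each test that would pull $C$ broadcasts it instead with probability $p$. So the expected cost of these pulls is at most $1/p$ times the expected sum of $\Ot(1+p|C|)$ over the broadcast cliques. That is $\Ot(D)$ per broadcast clique, and~\eqref{eq:D} applies.
\item If $D<J$, each original edge costs $\Ot(1)$. Each of the at most $n$ other cliques costs $\Ot(Jk_2)=\Ot(\epsilon^{-14})$.
\end{itemize}
Summing these bounds proves the theorem.
\end{proof}

\section{Exact Orderings in Subcubic Time}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We work in phases of at most $T$ pivots. At the start of a phase we have the Boolean matrix $F$ whose rows are the sets $N[v]$. Let $s_0$ be the value of $\smin$ at that time, and declare all vertices \emph{active}.

During the phase we keep the rows and sizes of active vertices correct. A vertex is deactivated only when its size is known to exceed $s_0+2T$. Its size then stays above $s_0+T$ for the rest of the phase. While fewer than $T$ pivots have been made and some active vertex has size at most $s_0+T$, we pivot an active vertex $u$ of least size. This vertex has minimum degree among all remaining vertices.

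Let $C=N[u]\setminus\{u\}$, and note that $|C|\ge s_0-T$. In $O(nT)$ time, list $C\setminus C'$ for every clique $C'$ created earlier in the phase. For each active $v\in C$, delete $u$ from its row and proceed as follows.
\begin{itemize}
\item If $v$ lies in no earlier clique of the phase, add $C$ to its row in $O(n)$ time. This happens at most once per vertex per phase.
\item Otherwise let $C'$ be the latest such clique. Its remaining vertices are already in the row of $v$. If $|C\setminus C'|\le4T$, add $C\setminus C'$ to the row in $O(T)$ time. If not, the new size of $v$ is at least $|C'|-T+|C\setminus C'|>s_0+2T$, and we deactivate $v$.
\end{itemize}
These updates take $O(nT)$ time per pivot plus $O(n^2)$ per phase. At the end of the phase, let the columns of the $n\times T$ matrix $X$ be the indicator vectors of its cliques. Then $F\vee XX^{\top}$, restricted to the remaining vertices, is the correct matrix for the next phase.

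After $t$ pivots in total, $t+\smin\le n$, and this quantity never decreases. A phase other than the last that makes fewer than $T$ pivots raises it by more than $T$. At most $n/T$ phases make $T$ pivots, so there are at most $2n/T+1$ phases. With $T=\lceil n^{0.5286}\rceil$, the total time is
\[
O\bigl(n^2T+(n/T)\,n^{2.058}\bigr)=O(n^{2.53}).\qedhere
\]
\end{proof}

\section{Maintaining Cliques Under Pivots}\label{sec:cliques}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Let the weight $W(C)$ be the number of original edges merged into $C$, so that $|C|\le2W(C)$. At each pivot, call one destroyed clique of maximum weight \emph{heavy} and the others \emph{light}. The successor of a light clique has at least twice its weight. So each edge lies in at most $\log_2m$ light cliques, and the light cliques have total weight at most $m\log_2m$.

(1) At a pivot, the total size of the destroyed cliques other than a largest is at most the total size of the light ones. Summing over the pivots gives at most $2m\log_2m$. The terms $d(u)$ add $2m$.

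(2) Store each clique in a balanced search tree, and track successors with union--find. The cliques containing $v$ are found from its $d(v)$ original edges. To compute $s(v)$, count the distinct members of the other cliques that lie outside a largest one. To pivot $v$, insert those members into the tree of that largest clique and delete $v$. Both operations take $O(\kappa(v)\log n)$ time.

(3) Let $u$ be the pivot that destroys $C$. At the moment when $g(C)$ is attained, $u$ has at least $g(C)$ neighbors outside $C$. They lie in other cliques containing $u$, whose total weight is at least $g(C)/2$. The successors of those cliques contain $u$ until it is pivoted, and are distinct from $C$. So the other cliques destroyed together with $C$ have total weight at least $g(C)/2$.

For a heavy clique, $g(C)$ is therefore at most twice the weight of the light cliques at its pivot. For a light clique, $|C|\le2W(C)$. Hence $\sum_C\min\{|C|,g(C)\}\le4m\log_2m$.
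\end{proof}

\end{document}
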